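\documentclass[a4paper,11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\stab}{\mathrm{stab}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Relatively hyperbolic diagram groups are free products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Genevois proved that a diagram group without $\Z^2$ is free. We show that, in an arbitrary diagram group, the way the copies of $\Z^2$ meet determines both the free splittings and the divergence. In particular, a relatively hyperbolic diagram group is cyclic or a free product, and the divergence of a one-ended finitely generated diagram group is quadratic if the group is acylindrically hyperbolic and linear otherwise. We also prove that, in a diagram group without $\Z^{2^n}$, every subgroup without $\Z^2$ has geometric dimension at most $n$.
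\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A single copy of $\Z^2$ prevents a group from being hyperbolic, but it is compatible with weaker forms of negative curvature, such as relative hyperbolicity, acylindrical hyperbolicity or superlinear divergence. For these properties, what matters is how the copies of $\Z^2$ meet one another. The model result concerns right-angled Artin groups:

\head{Theorem:} [BC12] \textit{Let $\Gamma$ be a finite connected graph with at least two vertices. The divergence of $A(\Gamma)$ is linear if $\Gamma$ is a join, and quadratic otherwise.}

\medskip \noindent
We consider the same question for the \textit{diagram groups} of Meakin, Sapir, Kilibarda and Guba [GS97]. This class contains Thompson's group $F$, the wreath product $\Z \wr \Z$ and many right-angled Artin groups. Diagram groups act freely on CAT(0) cube complexes [Far03], but these complexes may be infinite-dimensional and the actions are usually not cocompact. Extending a result of Guba and Sapir on complete directed 2-complexes [GS06, Theorem 9.14], Genevois settled the case where there is no $\Z^2$ at all:

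\head{Theorem:} [Gen15] \textit{Every diagram group with no subgroup isomorphic to $\Z^2$ is free.}

\medskip \noindent
Our goal is to remove the hypothesis. Call a non-trivial element of a group $G$ \textit{flat} if it lies in a subgroup isomorphic to $\Z^2$. The \textit{commutation graph} $\CC(G)$ has the flat elements as vertices, two of them being adjacent when they commute. The group $G$ acts on it by conjugation.

\head{Main Theorem:} {\itshape Let $G$ be a diagram group. Choose one connected component of $\CC(G)$ in each $G$-orbit, and let $G_j$, $j \in J$, be their stabilizers. Then
$$G= \mathbb{F} \ast \left( \underset{j \in J}{\ast} G_j \right)$$
for some free subgroup $\mathbb{F}$, and each $G_j$ is a freely irreducible diagram group. Moreover, if $G$ is finitely generated and not cyclic, then exactly one of the following holds:
\begin{itemize}
\item[(i)] $\CC(G)$ is empty or disconnected, $G$ is a non-trivial free product, and its divergence is infinite;
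\item[(ii)] $\CC(G)$ is connected and unbounded, $G$ is acylindrically hyperbolic, and its divergence is quadratic;
\item[(iii)] $\CC(G)$ is non-empty, connected and bounded, $G$ is not acylindrically hyperbolic, and its divergence is linear.
\end{itemize}}

\noindent
Genevois' theorem is the case $\CC(G)= \emptyset$. Its consequence that hyperbolic diagram groups are free extends in two ways.

\head{Corollary:} \textit{A finitely generated diagram group which is hyperbolic relative to proper subgroups is cyclic or a non-trivial free product.}

\head{Corollary:} \textit{In a freely irreducible diagram group, every subgroup of finite height and infinite index is free. This applies to proper malnormal subgroups and, if the group is finitely generated, to Morse subgroups of infinite index.}

\medskip \noindent
An arbitrary hyperbolic subgroup of a diagram group need not be free [CSS08], and [Gen15] raises the problem of characterizing these subgroups. We do not solve this problem, but we obtain the following restriction, which gives Genevois' theorem again for $n=1$.

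\head{Theorem:} \textit{Let $G$ be a diagram group which does not contain $\Z^{2^n}$. Then every subgroup of $G$ which does not contain $\Z^2$ has geometric dimension at most $n$.}

\medskip \noindent
The bound is attained for $n=1$ and $n=2$. We do not know whether it is attained for $n \geq 3$.

Some cases of the trichotomy were known. Linear divergence is due to Golan and Sapir for $F$ [GoS19] and to Sheng for the Brown--Thompson groups [She21]. In [Gen20], Genevois proves that cocompact diagram groups are direct products of cyclic and acylindrically hyperbolic groups, and that $\bullet$-products of non-trivial diagram groups are acylindrically hyperbolic but not relatively hyperbolic. An alternative between linear divergence and acylindrical hyperbolicity is obtained in [DSZ26] for groups acting properly and coboundedly on spaces with suitable path systems. Our theorem needs no cocompactness, finite presentability or bound on the dimension.

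\medskip \noindent
Section 1 collects the results we quote. In Section 2, we describe the action of a diagram group on the universal 2-cover of Guba and Sapir, and in Section 3 we extract trees from this cover. Section 4 proves the algebraic statements above, and Section 5 computes the divergence. Section 6 contains examples.

\medskip
Let us outline the proof. Each vertex $c$ of the universal 2-cover has a stabilizer of the form $L_c \times R_c$, where $L_c$ acts only to the left of $c$ and $R_c$ only to the right. The places where $L_c$ becomes non-trivial form a tree $T$, which is the tree dual to the \textit{left hyperplanes} of [Gen18, \S 5]. Every stabilizer in $T$ commutes with a non-trivial subgroup. We deduce that the components of $\CC(G)$ correspond to the maximal subtrees with non-trivial vertex and edge stabilizers, and collapsing these subtrees gives the free product.

When $\CC(G)$ is connected, paths in $T$ give chains of commuting elements, and hence detours of quadratic length. This use of commutation is in the spirit of [AAS07, BC12, BD14]. It remains to exclude everything between linear and quadratic. Either the chains can all be shortened to length two, and the divergence is linear, or two vertex stabilizers of $T$ move away from each other at linear speed. In the second case, a detour has to cross linearly many gaps of linear width.

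\section{Preliminaries}

\noindent
\textbf{1.1. Diagram groups.} Our reference is [GS97]. Let $\PP= \langle \Sigma \mid \mathcal{R} \rangle$ be a semigroup presentation, possibly infinite. As usual, we assume that $\mathcal{R}$ never contains both $u=v$ and $v=u$, so that the two sides of a relation are distinct words. A derivation from $u$ to $v$ is encoded by a \textit{$(u,v)$-diagram} $\Delta$, whose number of cells is denoted by $\# \Delta$. We write $\epsilon(u)$ for the diagram without cells, $+$ for horizontal juxtaposition, $\circ$ for vertical concatenation, and $\cdot$ for concatenation followed by the reduction of dipoles. The reduced $(w,w)$-diagrams form the \textit{diagram group} $D(\PP,w)$. This group is trivial by convention if $w$ is empty.

\head{Proposition 1.1.1:} [GS97, \S 8] \textit{For all words $x,y,z$, the map $(A,B) \mapsto A+ \epsilon(z)+B$ embeds $D(\PP,x) \times D(\PP,y)$ into $D(\PP,xzy)$.}

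\head{Proposition 1.1.2:} [GS97, \S 15] \textit{Every $g \in D(\PP,w)$ can be written as $\Gamma \cdot \Delta \cdot \Gamma^{-1}$, where all the concatenations $\Delta \circ \cdots \circ \Delta$ are reduced.}

\medskip \noindent
Hence $\| g \| = \lim \#(g^n)/n$ satisfies $1 \leq \| g \| \leq \# g$ for every $g \neq 1$. In particular, diagram groups are torsion-free.

\head{1.2. Squier and Farley complexes.} The vertices of the \textit{Squier complex} $\Sq(\PP)$ are the non-empty words, its edges are the applications of a relation to a subword, and its $n$-cubes correspond to $n$ such applications on disjoint subwords. Let $\Sq(\PP,w)$ be the component containing $w$.

\head{Theorem 1.2.1:} [GS97, Theorem 6.1], [Far03] \textit{The fundamental group of $\Sq(\PP,w)$ is $D(\PP,w)$. Its universal cover $X$ is a CAT(0) cube complex whose vertices are the reduced diagrams with top label $w$, and on which $D(\PP,w)$ acts by left multiplication. The distance in its 1-skeleton is $d(\Delta_1,\Delta_2)= \#(\Delta_1^{-1} \cdot \Delta_2)$.}

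\medskip \noindent
Recall that $d$ counts separating hyperplanes, that a geodesic crosses only the hyperplanes separating its endpoints, and that a non-empty intersection of halfspaces is convex, hence simply connected.

A \textit{directed 2-complex} $\KK$ is a directed graph together with cells, each bounded by two non-empty positive paths with the same endpoints, called its \textit{sides}. Its Squier complex $\Sq(\KK)$ is defined as above, with positive paths in place of words and cells in place of relations. The fundamental groups of the components of $\Sq(\KK)$ are again diagram groups [GS06, Theorem 4.3].

\head{1.3. Actions on trees.} All our actions on trees are without inversions, and we use Bass--Serre theory freely [Se80]. Since $\Z^2$ is not free, it contains a non-trivial elliptic element whenever it acts on a tree. A finitely generated group acting on a tree without a global fixed point contains a hyperbolic element, and has a unique minimal invariant subtree, with finitely many orbits of vertices.

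\head{Proposition 1.3.1:} {\itshape Let a finitely generated group $G$ act minimally on a tree, fixing neither a vertex nor an end.
\begin{itemize}
\item[(i)] Every segment lies in the axis of a hyperbolic element.
\item[(ii)] If the stabilizers of two vertices have finite intersection, then $G$ is virtually cyclic or acylindrically hyperbolic.
\end{itemize}}

\noindent
Point (i) is obvious if the tree is a line, and is [Pau89, Lemma 4.3] otherwise. Point (ii) is [MO15, Theorem 2.1].

\head{1.4. Divergence.} Fix a Cayley graph of a finitely generated group $G$, and $0< \delta \leq 1/2$. Given $a,b,o \in G$, let $r$ be the distance from $o$ to $\{a,b\}$, and consider the least length of a path from $a$ to $b$ avoiding the open ball of center $o$ and radius $\delta r-2$. Let $\mathrm{Div}_\delta(n)$ be the supremum of these lengths over all the triples such that $a$ and $b$ are at distance at most $n$.

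Write $f_1 \preceq f_2$ if $f_1(n) \leq Cf_2(Cn)+Cn+C$ for some constant $C$. If $G$ is one-ended, then, up to the associated equivalence, $\mathrm{Div}_\delta$ is independent of $\delta$ and invariant under quasi-isometry [DMS10, \S 3]. It is the \textit{divergence} of $G$. A group with several ends has infinite divergence. An acylindrically hyperbolic group contains a Morse element [Sis16], so its divergence is not linear [DMS10].

\section{The universal 2-cover}

\noindent
Fix $\PP$ and $w$, and set $G=D(\PP,w)$. The complex $U$ below is the universal 2-cover of [GS06]. We include proofs of the properties we need.

Start from a directed segment $\gamma_0$ labelled by $w$, with initial vertex $\iota$ and terminal vertex $\tau$. Consider all the pairs $(p,v)$ where $p$ is a positive path, its label and the word $v$ are the two sides of a relation, and $p$ is not yet a side of a cell whose other side is labelled by $v$. For each such pair, add a new path $q$ labelled by $v$ with the same endpoints as $p$, and a cell with sides $p$ and $q$. Repeat this step infinitely many times, and let $U$ be the union. By construction:

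\begin{itemize}
\item[$(\star)$] If a positive path $p$ is labelled by $u$, and if $u=v$ or $v=u$ is in $\mathcal{R}$, then exactly one cell has $p$ as a side and its other side labelled by $v$.
\end{itemize}

\noindent
Every finite part of $U$ lies in a \textit{finite stage}, that is, a subcomplex obtained from $\gamma_0$ by attaching finitely many cells one after the other as above. By induction, $U$ has no positive cycle, and every vertex lies on a \textit{maximal path}, meaning a positive path from $\iota$ to $\tau$. We write $c \leq c'$ if there is a positive path, possibly trivial, from $c$ to $c'$. The initial and terminal vertices of an edge or a cell $s$ are denoted by $s^-$ and $s^+$. To \textit{push} a positive path across a cell is to replace one side of this cell, occurring as a subpath, by the other side.

\head{Lemma 2.1:} \textit{Two positive paths with the same endpoints are related by a sequence of pushes.}

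\head{Proof.} We argue by induction on the number of cells of a finite stage containing both paths. If there is no cell, the paths are equal. Otherwise, let $q$ be the new side of the last cell. After deleting common initial and terminal segments, we may suppose that the paths have distinct first edges and distinct last edges. In our stage, an inner vertex of $q$ has only one incoming and one outgoing edge, so it is not an endpoint of the paths. Hence each path contains either all of $q$ or no edge of $q$. Pushing $q$ across the last cell brings both paths into the previous stage. $\square$

\head{Lemma 2.2:} \textit{The vertices of $X$ can be identified with the maximal paths, so that $\epsilon(w)$ is $\gamma_0$ and the edges are the pushes. Two edges are dual to the same hyperplane if and only if they are pushes across the same cell.}

\head{Proof.} Let $X'$ be the component of $\Sq(U)$ containing $\gamma_0$. By Lemma 2.1, its vertices are the maximal paths. By $(\star)$, reading labels defines a covering $X' \to \Sq(\PP,w)$. When a cell is attached to a finite stage along $p$, the corresponding part of $X'$ changes by gluing a product $Y \times [0,1]$ along $Y \times \{0\}$, where $Y$ is spanned by the maximal paths containing $p$. So these parts are contractible, and $X'$ is the universal cover.

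Opposite edges of a square are pushes across the same cell. Conversely, consider two pushes across the same cell. Applying Lemma 2.1 to the left and to the right of this cell gives a sequence of squares joining them. $\square$

\medskip \noindent
We denote by $\Sep(\gamma,\gamma')$ the set of cells whose hyperplanes separate two maximal paths $\gamma,\gamma'$. These are the cells used an odd number of times in any sequence of pushes from $\gamma$ to $\gamma'$, and there are $d(\gamma,\gamma')$ of them.

If $\alpha$ is a positive path and $\Delta$ is a diagram whose top label is the label of $\alpha$, then $(\star)$ allows us to perform the corresponding pushes on $\alpha$. We denote the result by $\alpha \Delta$. Thus $g(\gamma_0 \Delta)= \gamma_0(g \cdot \Delta)$ for $g \in G$. The group $G$ acts freely on maximal paths, and two of them are in the same orbit if and only if they have the same label.

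This action comes from an action on $U$. Indeed, let $g$ map each maximal path $\gamma$ onto $g \gamma$ edge by edge. If a vertex or an edge lies on both $\gamma$ and $\gamma'$, then $\gamma'$ is obtained from $\gamma$ by pushes to its left and to its right. The same derivation transforms $g \gamma$ into $g \gamma'$, so the two images agree. We get a label-preserving action on the 1-skeleton of $U$, which extends to the cells by $(\star)$.

By $(\star)$ and Lemma 2.1, an element which fixes one positive path from $c$ to $c'$ fixes all of them.

\head{Definition 2.3:} Let $c$ be a vertex of $U$. We denote by $L_c$ the subgroup of $G$ fixing the positive paths from $c$ to $\tau$, and by $R_c$ the subgroup fixing the positive paths from $\iota$ to $c$. Two non-trivial elements are \textit{orthogonal} if, for some vertex $c$, one lies in $L_c$ and the other in $R_c$.

\medskip \noindent
Clearly $L_\iota=R_\tau= \{1\}$ and $L_\tau=R_\iota=G$. We also have $gL_cg^{-1}=L_{gc}$, $gR_cg^{-1}=R_{gc}$, and
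$$c \leq c' \quad \Longrightarrow \quad L_c \subset L_{c'} \ \text{ and } \ R_{c'} \subset R_c.$$

\head{Proposition 2.4:} \textit{The groups $L_c$ and $R_c$ are diagram groups, and $\stab(c)=L_c \times R_c$. If $s$ is an edge or a cell, then $\stab(s)=L_{s^-} \times R_{s^+}$.}

\head{Proof.} Let $p$ be a positive path from $c$ to $c'$, possibly trivial. Extend it to a maximal path $\gamma= \alpha p \beta= \gamma_0 \Gamma$, and let $x,z,y$ be the labels of $\alpha,p,\beta$. For $A \in D(\PP,x)$ and $B \in D(\PP,y)$, the element
$$g= \Gamma \cdot (A+ \epsilon(z)+B) \cdot \Gamma^{-1}$$
sends $\gamma$ to $(\alpha A)p(\beta B)$, so it fixes $p$. Conversely, if $g$ fixes $p$, then Lemma 2.1 gives $g\alpha= \alpha A$ and $g \beta= \beta B$ for some $A$ and $B$. Since the action on maximal paths is free, $g$ has the form above.

By freeness and Proposition 1.1.1, such an element fixes $\beta$ if and only if $B$ is trivial, and fixes $\alpha$ if and only if $A$ is trivial. So the subgroup fixing $p$ is $L_c \times R_{c'}$, with $L_c \simeq D(\PP,x)$ and $R_{c'} \simeq D(\PP,y)$. Finally, the two sides of a cell have different labels, so stabilizing a cell amounts to fixing its sides. $\square$

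\head{Lemma 2.5:} \textit{If $u,v$ are orthogonal, then $\langle u,v \rangle \simeq \Z^2$ and $\#(u^iv^j) \geq |i|+|j|$ for all $i,j \in \Z$.}

\head{Proof.} Say $u \in L_c$ and $v \in R_c$. They commute by Proposition 2.4. Let $\gamma$ be a maximal path through $c$. By Lemma 2.1, the cells of $\Sep(\gamma,u^i\gamma)$ lie to the left of $c$, and those of $\Sep(u^i \gamma,u^iv^j \gamma)$ to the right of $c$. Hence
$$d(\gamma,u^iv^j \gamma)=d(\gamma,u^i \gamma)+d(\gamma,v^j \gamma).$$
Applying this to the multiples of $(i,j)$ gives $\|u^iv^j\|=|i| \, \|u\|+|j| \, \|v\| \geq |i|+|j|$. $\square$

\section{Trees in the universal 2-cover}

\noindent
A set $I$ of vertices of $U$ is \textit{initial} if $\iota \in I$, $\tau \notin I$, and $c \in I$ whenever $c \leq c'$ for some $c' \in I$. An edge or a cell $s$ \textit{exits} $I$ if $s^- \in I$ and $s^+ \notin I$. A positive path from $I$ to its complement contains exactly one exiting edge. Let $T_I$ be the graph whose vertices are the exiting edges and whose edges are the exiting cells, each cell joining the exiting edges of its two sides.

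\head{Lemma 3.1:} \textit{The graph $T_I$ is a tree, on which every subgroup of $G$ preserving $I$ acts without inversions. For every $c \in I$, the vertices $s$ of $T_I$ satisfying $c \leq s^-$ span a non-empty subtree $T_I(c)$.}

\head{Proof.} The path $\gamma_0$ contributes one vertex. Attaching a cell to a finite stage adds a leaf if the cell exits $I$, and adds nothing otherwise. So $T_I$ is a tree. There is no inversion because the stabilizer of a cell fixes its sides.

The vertices of $T_I(c)$ are the exiting edges of the positive paths from $c$ to $\tau$. A push across an exiting cell moves the exiting edge of such a path along an edge of $T_I$, and any other push leaves it unchanged. We conclude by Lemma 2.1. $\square$

\medskip \noindent
Suppose that $G$ is non-trivial. Then $\{ c \mid L_c= \{1\} \}$ and $\{ c \mid R_c \neq \{1\} \}$ are $G$-invariant initial sets. We denote the associated trees by $T$ and $T'$ respectively.

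\head{Lemma 3.2:} \textit{For every vertex $s$ of $T$, we have $\stab(s)=R_{s^+}$ and $L_{s^+} \neq \{1\}$. Consequently, every non-trivial element which is elliptic in $T$ is flat, and $G$ fixes no vertex of $T$.}

\head{Proof.} By definition, $L_{s^-}= \{1\} \neq L_{s^+}$, so Proposition 2.4 gives the first assertion. The non-trivial elements of $L_{s^+}$ do not fix $s$, and they are orthogonal to the non-trivial elements of $\stab(s)$. $\square$

\section{Main theorem: free products}

\noindent
This section proves the first half of the main theorem, and the other algebraic statements of the introduction.

\head{Theorem 4.1:} \textit{Let $G$ be a diagram group, and let $\Omega_j$, $j \in J$, represent the $G$-orbits of components of $\CC(G)$. Then $G$ is the free product of a free group and of the stabilizers $G_j$ of suitably chosen representatives $\Omega_j$. Each $G_j$ is a freely irreducible diagram group, and $\CC(G_j)= \Omega_j$.}

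\medskip \noindent
As always with free products, the factors are canonical only up to conjugacy; the representatives in the main theorem are those provided here. We need an elementary observation.

\head{Lemma 4.2:} \textit{Let a group $H$ act on a tree with trivial edge stabilizers, and let $\Omega$ be a component of $\CC(H)$. Then all the elements of $\Omega$ fix the same vertex, and no other one.}

\head{Proof.} The component $\Omega$ contains the non-trivial elements of some $\Z^2$, hence an elliptic element. A non-trivial elliptic element fixes exactly one vertex, which is then fixed by every element commuting with it. $\square$

\head{Proof of Theorem 4.1.} We may suppose that $G$ is non-trivial. Remove from $T$ the open edges with trivial stabilizers, and call the remaining components \textit{blocks}. Collapsing each block to a point gives a tree $\overline{T}$ with trivial edge stabilizers. Therefore, $G$ is the free product of a free group and of the stabilizers of some representatives of the orbits of blocks.

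By Lemma 4.2, the elements of a component $\Omega$ of $\CC(G)$ stabilize a unique block $Y(\Omega)$. We claim that the equivariant map $\Omega \mapsto Y(\Omega)$ is a bijection onto the set of blocks with non-trivial stabilizers.

Let $Y$ be such a block. Whether or not $Y$ is a single vertex, all its vertices and edges have non-trivial stabilizers. For a vertex $s \in Y$, the non-trivial elements of $\stab(s)$ are all orthogonal to a given non-trivial element of $L_{s^+}$, so they lie in one component of $\CC(G)$. Adjacent vertices of $Y$ give the same component, since their stabilizers intersect non-trivially. We obtain a component $\Omega_Y$ with $Y(\Omega_Y)=Y$. Conversely, suppose that $Y(\Omega)=Y$, and choose a copy of $\Z^2$ whose non-trivial elements lie in $\Omega$. It acts on the tree $Y$, so one of these elements fixes a vertex of $Y$. Hence $\Omega= \Omega_Y$, and the claim is proved.

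It follows that $\stab(Y)= \stab(\Omega_Y)$, which gives the decomposition. It also follows that the flat elements of $G$ lying in $\stab(Y)$ are exactly those of $\Omega_Y$. Any copy of $\Z^2$ containing one of them lies in $\stab(Y)$, so $\CC(\stab(Y))= \Omega_Y$. By Lemma 4.2, $\stab(Y)$ fixes a vertex whenever it acts on a tree with trivial edge stabilizers. So it is freely irreducible.

\medskip \noindent
It remains to prove that $\stab(Y)$ is a diagram group. Consider the directed 2-complex $\KK=U/G$. Suppose that two positive paths $p,p'$ of $U$ have the same image in $\KK$. They have the same label, and their corresponding endpoints are in the same orbits. So they extend to maximal paths $\alpha p \beta$ and $\alpha' p' \beta'$, where $\alpha'$ is a translate of $\alpha$ and $\beta'$ is a translate of $\beta$. These maximal paths have the same label, hence $p'=gp$ for some $g \in G$. Thus every push in $\KK$ lifts to any given lift of the path, and it does so uniquely by $(\star)$. It follows that $X/G$ is a component of $\Sq(\KK)$.

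Let $\mathcal{E}$ be the set of cells of $U$ which are edges of $T$ with trivial stabilizers, and let $\KK'$ be obtained from $\KK$ by deleting their images. Let $X_Y \subset X$ be spanned by the maximal paths whose exiting edge belongs to $Y$. Two maximal paths with the same exiting edge are related by pushes across non-exiting cells, and every edge of $Y$ is realized by a push. So $X_Y$ is a component of the complex obtained by cutting $X$ along the hyperplanes associated to $\mathcal{E}$. It is therefore an intersection of halfspaces, and is simply connected. Its stabilizer is $\stab(Y)$, and $X_Y/\stab(Y)$ is a component of $\Sq(\KK')$. Hence $\stab(Y)$ is a diagram group. $\square$

\medskip \noindent
In particular, a non-cyclic diagram group is freely irreducible if and only if its commutation graph is non-empty and connected.

\head{Corollary 4.3:} \textit{If a finitely generated diagram group $G$ is hyperbolic relative to subgroups $H_1, \ldots, H_m$, then each $G_j$ is conjugate into some $H_i$. If the $H_i$ are proper, then $G$ is cyclic or a non-trivial free product.}

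\head{Proof.} Every copy of $\Z^2$ is conjugate into some $H_i$ [DMS10, \S 1.7], so some conjugate $H$ of some $H_i$ meets $\Omega_j$. Since $G$ is torsion-free, $H$ is malnormal [Osi06, Theorem 1.4]. Thus $H$ contains the centralizer of each of its non-trivial elements, and so it contains $\Omega_j$. For $g \in G_j$ we get $\Omega_j \subset H \cap gHg^{-1}$, hence $g \in H$. If the $H_i$ are proper, then no $G_j$ equals $G$, and we conclude by Theorem 4.1. $\square$

\medskip \noindent
A subgroup $H \subset G$ has \textit{finite height} if there is some $m$ such that $\bigcap_{i=1}^m g_iHg_i^{-1}$ is finite whenever the cosets $g_iH$ are pairwise distinct. Malnormal subgroups have finite height, and so do Morse subgroups of finitely generated groups [Tra19].

\head{Corollary 4.4:} \textit{Let $G$ be a freely irreducible diagram group and $H$ a subgroup of finite height. Then $H$ is free or has finite index.}

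\head{Proof.} If $H$ contains no flat element of $G$, then it acts freely on $T$ by Lemma 3.2, so it is free. Suppose that $H$ contains a flat element $h$. Then $\CC(G)$ is connected.

Let $u,v$ be commuting elements such that $1 \neq u^k \in H$. Then $u^k \in v^iHv^{-i}$ for every $i$. So the cosets $v^iH$ are not pairwise distinct, and $H$ contains a positive power of $v$. By connectedness, $H$ contains a positive power of every flat element, and in particular of every conjugate of $h$. Therefore, finitely many conjugates of $H$ always have an infinite intersection, and $H$ has finite index. $\square$

\medskip \noindent
For arbitrary subgroups, we use a tree adapted to the subgroup.

\head{Theorem 4.5:} \textit{Let $n \geq 0$, let $G$ be a diagram group which does not contain $\Z^{2^n}$, and let $H$ be a subgroup which does not contain $\Z^2$. Then $H$ has a classifying space of dimension at most $n$.}

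\head{Proof.} We argue by induction on $n$. If $n=0$, then $G$ is trivial. Suppose that $n \geq 1$ and $H \neq \{1\}$. The set $I= \{ c \mid H \cap L_c= \{1\} \}$ is initial and $H$-invariant, so $H$ acts on $T_I$. Let $s$ be a vertex or an edge of $T_I$. Its stabilizer in $H$ is
$$H_s=H \cap (L_{s^-} \times R_{s^+}).$$
We have $H \cap L_{s^-}= \{1\}$. We also have $H \cap L_{s^+} \neq \{1\}$, which forces $H \cap R_{s^+}= \{1\}$ because $H$ does not contain $\Z^2$. Hence $H_s$ projects injectively to \textit{both} factors $L_{s^-}$ and $R_{s^+}$. These factors are diagram groups, and one of them does not contain $\Z^{2^{n-1}}$ since their product lies in $G$. By induction, $H_s$ has a classifying space of dimension at most $n-1$. The associated graph of spaces is a classifying space for $H$ of dimension at most $n$. $\square$

\section{Main theorem: divergence}

\noindent
In this section, $G=D(\PP,w)$ is finitely generated, and $\CC(G)$ is non-empty and connected. Fix a finite symmetric generating set $S$, with word length $| \cdot |$, and set $K= \max_{x \in S} \# x$. Then $\# g \leq K|g|$, so Proposition 1.1.2 and Lemma 2.5 give
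\begin{equation}
|u^i| \geq \frac{|i|}{K} \ \text{ if } u \neq 1, \qquad |u^iv^j| \geq \frac{|i|+|j|}{K} \ \text{ if $u,v$ are orthogonal.}
\end{equation}

Let $T_0 \subset T$ be the minimal $G$-invariant subtree. By the proof of Theorem 4.1, $G$ stabilizes a block, which must contain $T_0$. So all the vertices and edges of $T_0$ have non-trivial stabilizers. Say that two vertices $s_1,s_2$ of $T_0$ are \textit{linked} if some vertex $c$ of $U$ satisfies $s_1^+ \leq c$, $s_2^+ \leq c$ and $R_c \neq \{1\}$.

\head{Theorem 5.1:} \textit{If $G$ fixes an end of $T_0$, or if any two vertices of $T_0$ are linked, then $\CC(G)$ is bounded and the divergence of $G$ is linear. Otherwise, $\CC(G)$ is unbounded, $G$ is acylindrically hyperbolic, and its divergence is quadratic.}

\medskip \noindent
Together with Theorem 4.1 and the facts recalled in Section 1.4, this proves the main theorem. We need three lemmas. The first one turns chains of orthogonal elements into detours.

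\head{Lemma 5.2:} \textit{For every non-empty finite set $Z \subset G \setminus \{1\}$, there are constants $\delta,C>0$ with the following property. Let $k,N \geq 1$ be integers, and let $u_i=h_iz_ih_i^{-1}$ for $0 \leq i \leq k$, where $z_i \in Z$ and $|h_i| \leq N$. Suppose that $u_i$ and $u_{i+1}$ are orthogonal for every $i<k$. Then $h_0$ and $h_k$ are joined by a path of length at most $CkN$ avoiding the open ball of center $1$ and radius $\delta r-2$, where $r= \min(|h_0|,|h_k|)$.}

\head{Proof.} Set $M= \max_{z \in Z}|z|$, $\eta=1/(1+2KM)$ and $\delta= \eta/(2M)$. Let $h \in G$ and $z \in Z$. Suppose that $|hz^i|$ and $|hz^{-j}|$ are both smaller than $\eta |h|$ for some $i,j \geq 0$. Then (1) gives $i+j<2K \eta |h|$, so $|h| \leq |hz^i|+iM<|h|$, which is absurd. Therefore, for each $i$, there is a sign $\varepsilon_i$ such that $|h_iz_i^{\varepsilon_i j}| \geq \eta |h_i|$ for all $j \geq 0$.

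Set $m=K(2N+M)$ and $v_i=h_iz_i^{\varepsilon_i m}h_i^{-1}$. Our path successively visits
$$h_0, \ v_0h_0, \ v_0, \ v_0v_1, \ v_1, \ v_1v_2, \ \ldots, \ v_k, \ v_kh_k, \ h_k.$$
The first and last pieces follow powers of $z_0$ and $z_k$, so they stay at distance at least $\eta r-M$ from $1$. If the ball is non-empty, then $\delta r>2$, and $\eta r-M=M(2 \delta r-1) \geq \delta r$.

The pieces between $v_ih_i$ and $v_i$, for $i=0,k$, are geodesics. We join $v_i$ to $v_iv_{i \pm 1}$ by reading the word $h_{i \pm 1}z_{i \pm 1}^{\varepsilon_{i \pm 1}m}h_{i \pm 1}^{-1}$; recall that $v_i$ and $v_{i \pm 1}$ commute. Every point of these pieces is within distance $N+M$ of an element $v_iu_{i \pm 1}^j$, whose length is at least $m/K=2N+M$ by (1). So these pieces stay at distance at least $N \geq r$ from $1$. The total length is at most $(2k+2)(2N+mM)$, which is bounded by $CkN$ for a suitable $C$. $\square$

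\medskip \noindent
For the lower bound, we have to bound word lengths by numbers of cells. Estimates of this kind go back to Burillo for $F$ [Bur99], and are studied in [AGS06] under the name of Property B. We need a version which ignores some cells. Call a cell $\sigma$ \textit{essential} if $R_{\sigma^-} \neq \{1\}$, and let $d^*(\gamma,\gamma')$ be the number of essential cells in $\Sep(\gamma,\gamma')$. This is a $G$-invariant pseudo-distance, and $d^* \leq d$.

\head{Lemma 5.3:} \textit{There is a constant $C$ such that $|g| \leq C(1+d^*(\gamma_0,g \gamma_0))$ for every $g \in G$.}

\head{Proof.} Let $V \subset U$ be the union of the $G$-translates of $\gamma_0$ and of the closed cells in $\Sep(\gamma_0,x \gamma_0)$, $x \in S$. It has finitely many orbits of vertices, edges and cells, and it contains $\Sep(\gamma_0,g \gamma_0)$ for every $g \in G$. Let $\ell$ bound the length of $\gamma_0$ and the lengths of the sides of the cells of $V$.

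\medskip \noindent
\textit{Normalizing paths.} For each vertex $c$ of $V$, choose words $x_c$ and $y_c$ labelling positive paths from $\iota$ to $c$ and from $c$ to $\tau$. For each edge $e$ of $V$, with label $a$, choose an $(x_{e^-}a,x_{e^+})$-diagram $\Lambda_e$ and an $(ay_{e^+},y_{e^-})$-diagram $\Theta_e$; they exist by Lemma 2.1. We make all these choices constant along $G$-orbits. For positive paths of $V$ starting at $\iota$, respectively ending at $\tau$, define recursively
$$\overline{\alpha e}=(\overline{\alpha} e) \Lambda_e, \qquad \widetilde{e \beta}=(e \widetilde{\beta}) \Theta_e,$$
the trivial paths being left unchanged. These operations are equivariant and preserve endpoints.

A \textit{state} is a maximal path $\alpha \beta$ of $V$ with a marked vertex $c$ separating $\alpha$ from $\beta$. We associate to it the maximal path $\Phi= \overline{\alpha} \widetilde{\beta}$ of $U$, which is labelled by $x_cy_c$. These paths lie in finitely many orbits. Fix a representative of each orbit, and let $\varphi \in G$ be the unique element which sends a representative to $\Phi$. Then $\varphi$ depends equivariantly on the state. We make three observations.

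\begin{itemize}
\item[(a)] Moving the mark along an edge $e$ moves $\varphi$ by a bounded distance. Indeed, write the path as $\alpha e \beta$. The two values of $\Phi$ are obtained from $\overline{\alpha} e \widetilde{\beta}$ by applying diagrams which depend only on the orbit of $e$. So they differ by a diagram from a finite list, which leaves finitely many possibilities for $\varphi_{\mathrm{old}}^{-1} \varphi_{\mathrm{new}}$.
\item[(b)] Pushing across a cell of $V$ which starts at the mark moves $\varphi$ by a bounded distance. Indeed, if $\alpha p \beta$ becomes $\alpha q \beta$, the two values of $\Phi$ are obtained from $\overline{\alpha} p \widetilde{\beta}$ by applying diagrams which depend only on the orbit of $(p,q)$.
\item[(c)] Pushing across an inessential cell $\sigma$ of $V$ to the right of the mark does not change $\varphi$. Indeed, write $\beta= \beta_1 \beta_2$ with $\beta_2$ starting at $\sigma^-$. The path $\widetilde{\beta}$ depends only on $\beta_1$ and $\widetilde{\beta_2}$. Since $R_{\sigma^-}$ is trivial, there is only one positive path from $\sigma^-$ to $\tau$ labelled by $y_{\sigma^-}$, so $\widetilde{\beta_2}$ does not change.
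\end{itemize}

\noindent
\textit{Going from $\gamma_0$ to $g \gamma_0$.} Call a cell \textit{available} at $\gamma$ if it belongs to $\Sep(\gamma,g \gamma_0)$ and has a side on $\gamma$. There is such a cell unless $\gamma=g \gamma_0$, and pushing across it removes it from the separating set. Starting from $\gamma_0$, push across an available inessential cell whenever possible, and otherwise across an available essential cell which starts as far to the left as possible. We reach $g \gamma_0$ without leaving $V$.

Let $\sigma_1, \ldots, \sigma_k$ be the essential cells in the order in which they are used, so that $k=d^*(\gamma_0,g \gamma_0)$. Let $n_i$ be the number of edges preceding $\sigma_i^-$ when $\sigma_i$ is used, and set $n_0=0$. The inessential cells used between $\sigma_i$ and the next essential cell, or the end of the process, start to the right of $\sigma_i^-$. This is because $R_c \neq \{1\}$ for every $c \leq \sigma_i^-$. So they do not modify the first $n_i$ edges. It follows that
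$$n_{i+1} \geq n_i- \ell,$$
since otherwise $\sigma_{i+1}$ would already have been available to the left of $\sigma_i$. Next, the number of vertices $c$ of the current path with $R_c \neq \{1\}$ is unchanged by an inessential push, and increases by at most $\ell$ at an essential one. So $n_k \leq (k+1) \ell$, and
$$n_k+ \sum_{i=0}^{k-1}|n_{i+1}-n_i| \leq 2n_k+2k \ell \leq 4(k+1) \ell.$$

Put the mark at $\iota$ at the beginning, move it to $\sigma_i^-$ just before using $\sigma_i$, and bring it back to $\iota$ at the end. We perform at most $4(k+1) \ell$ moves of type (a) and $k$ moves of type (b), and all the other moves are of type (c). The final state is the image of the initial one under $g$. If $\varphi_0$ denotes the initial value of $\varphi$, we get $|\varphi_0^{-1}g \varphi_0| \leq C'(k+1)$, where neither $C'$ nor $\varphi_0$ depends on $g$. $\square$

\head{Lemma 5.4:} \textit{If two vertices $s_1,s_2$ of $T_0$ are not linked, then there is a constant $C$ such that $|a| \leq C(1+|a^{-1}b|)$ for all $a \in \stab(s_1)$ and $b \in \stab(s_2)$. In particular, $\stab(s_1) \cap \stab(s_2)= \{1\}$.}

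\head{Proof.} Fix maximal paths $\gamma_1,\gamma_2$ containing the edges $s_1,s_2$ respectively. By Lemma 3.2, $\gamma_1$ and $a \gamma_1$ agree up to $s_1^+$. So every $\sigma \in \Sep(\gamma_1,a \gamma_1)$ satisfies $s_1^+ \leq \sigma^-$, by Lemma 2.1. Likewise, every $\sigma \in \Sep(\gamma_2,b \gamma_2)$ satisfies $s_2^+ \leq \sigma^-$. As $s_1$ and $s_2$ are not linked, no essential cell belongs to both sets. An essential cell of $\Sep(\gamma_1,a \gamma_1)$ must therefore belong to $\Sep(\gamma_1,\gamma_2)$ or to $\Sep(a \gamma_1,b \gamma_2)$. Hence
$$d^*(\gamma_0,a \gamma_0) \leq 2d(\gamma_0,\gamma_1)+d(\gamma_1,\gamma_2)+d(a \gamma_1,b \gamma_2) \leq K|a^{-1}b|+C'$$
for some constant $C'$, and Lemma 5.3 gives the inequality. Taking $a=b$ shows that the intersection of the stabilizers is finite, hence trivial. $\square$

\head{Proof of Theorem 5.1.} For the upper bounds, consider distinct $a,b \in G$ at distance at most $n$. After a translation, the center of the ball to be avoided is $1$. Fix a geodesic $[a,b]$ in the Cayley graph. If $\min(|a|,|b|) \geq n$, this geodesic already avoids the ball. So we may suppose that $|h| \leq 2n$ for every $h \in [a,b]$. Fix a vertex $s_0 \in T_0$, independently of $a$ and $b$.

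\medskip \noindent
\textit{The divergence is at most quadratic.} Fix a non-trivial $z \in L_{s_0^+}$. For each $x \in S$, choose a path of positive length from $s_0$ to $xs_0$ in $T_0$. Along this path, pick alternately a non-trivial element of $L_{s^+}$ for each vertex $s$ and a non-trivial element of the stabilizer of each edge, starting with $z$ and ending with $xzx^{-1}$. Consecutive elements are orthogonal by Lemma 3.2. Let $Z$ be the finite set of all the elements picked.

Conjugating these sequences by the vertices of $[a,b]$ and concatenating them, we get a sequence of length $O(n)$ from $aza^{-1}$ to $bzb^{-1}$. Lemma 5.2, with $h_0=a$, $h_k=b$ and $N=2n$, gives a detour of length $O(n^2)$.

\medskip \noindent
\textit{The linear case.} Under either hypothesis of the first assertion, we claim that there are a non-trivial $z \in G$ and a finite set $Z \subset G \setminus \{1\}$ with the following property:
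\begin{itemize}
\item[$(\ast)$] for all distinct $a,b \in G$, there are $h \in [a,b]$ and $z' \in Z$ such that $hz'h^{-1}$ is orthogonal to both $aza^{-1}$ and $bzb^{-1}$.
\end{itemize}

Suppose first that $G$ fixes an end of $T_0$. Take a non-trivial $z \in \stab(s_0)$. Let $E$ be the finite set of vertices of $\bigcup_{x \in S}[s_0,xs_0]$, and let $Z$ consist of one non-trivial element of $L_{s^+}$ for each $s \in E$. The rays from $as_0$ and $bs_0$ to the fixed end merge at a vertex of $[as_0,bs_0]$, which is fixed by $aza^{-1}$ and $bzb^{-1}$. Like every vertex of this segment, it can be written as $hs$ with $h \in [a,b]$ and $s \in E$. Lemma 3.2 gives $(\ast)$.

Suppose now that any two vertices of $T_0$ are linked. Set $c=s_0^+$, so that $L_c$ and $R_c$ are non-trivial. Take a non-trivial $z \in L_c$ and a vertex $e_0$ of the subtree $T'(c) \subset T'$ given by Lemma 3.1. Let $E$ be the set of vertices of $\bigcup_{x \in S}[e_0,xe_0] \subset T'$, and let $Z$ consist of one non-trivial element of $R_{e^-}$ for each $e \in E$. Since $as_0$ and $bs_0$ are linked, there is a vertex $c' \geq ac,bc$ with $R_{c'} \neq \{1\}$. The subtrees $T'(ac)$ and $T'(bc)$ both contain $T'(c')$, so they intersect. Hence the segment $[ae_0,be_0]$ contains a vertex of their intersection, which we write as $he$ with $h \in [a,b]$ and $e \in E$. Then $hR_{e^-}h^{-1} \subset R_{ac} \cap R_{bc}$, which gives $(\ast)$.

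By $(\ast)$ and Lemma 5.2, applied to $Z \cup \{z\}$ with $k=2$, the divergence is linear. Moreover, any two conjugates of $z$ are at distance at most $2$ in $\CC(G)$. Every flat element commutes with a non-trivial element fixing a vertex $s \in T_0$, so it is at distance at most $2$ from every non-trivial element of $L_{s^+}$. Since $T_0$ has finitely many orbits of vertices and $\CC(G)$ is connected, every flat element is at uniformly bounded distance from a conjugate of $z$. So $\CC(G)$ is bounded.

\medskip \noindent
\textit{The quadratic case.} Suppose that $G$ fixes no end of $T_0$, and that $s_1,s_2 \in T_0$ are not linked. By Lemma 5.4, no non-trivial element fixes $[s_1,s_2]$ pointwise. Since $G$ contains $\Z^2$, Proposition 1.3.1 shows that $G$ is acylindrically hyperbolic. It also gives a hyperbolic element $t$ whose axis contains $[s_1,s_2]$. Replacing $t$ by a power, we may suppose that $s_1,s_2,ts_1$ appear in this order along the axis. Let $\lambda$ be the translation length of $t$.

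For $u \in G$, let $\mathrm{Min}(u) \subset T_0$ be its fixed subtree or its axis. These subtrees intersect for commuting elements. If $u$ is flat, then some non-trivial element fixes $\mathrm{Min}(u)$ pointwise. Indeed, when $u$ is hyperbolic, a copy of $\Z^2$ containing $u$ acts on its axis by translations, with a non-trivial kernel. So $\mathrm{Min}(u)$ contains no translate of $[s_1,s_2]$, and its intersection with the axis of $t$ has length at most $2 \lambda$. Fix a non-trivial $z \in \stab(s_1)$. A path of length $k$ from $z$ to $t^nzt^{-n}$ in $\CC(G)$ gives $k+1$ such subtrees, whose union is connected and contains $[s_1,t^ns_1]$. Hence $2(k+1) \geq n$, and $\CC(G)$ is unbounded.

Finally, fix $0< \delta \leq 1/2$. Let $g_0=t^{-n},g_1, \ldots, g_m=t^n$ be a path in the Cayley graph avoiding the open ball of center $1$ and radius $\delta |t^n|-2$. The segments $[g_js_1,g_{j+1}s_1]$ form a path from $t^{-n}s_1$ to $t^ns_1$ in $T_0$. For $|i|<n$, let $j_i$ be the least $j$ such that $[g_js_1,g_{j+1}s_1]$ contains $t^is_1$, and define $k_i$ in the same way using $t^is_2$. As $T_0$ is a tree, we have $j_i \leq k_i \leq j_{i+1}$.

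The vertex $g_{j_i}^{-1}t^is_1$ lies in the finite subtree $\bigcup_{x \in S}[s_1,xs_1]$. So $g_{j_i}^{-1}t^i$ lies in a fixed finite union of left cosets of $\stab(s_1)$. In other words, $g_{j_i}$ is within distance $D$ of $t^ia$ for some $a \in \stab(s_1)$, where $D$ depends only on $s_1$, $s_2$ and $S$. Likewise, $g_{k_i}$ is within distance $D$ of $t^ib$ for some $b \in \stab(s_2)$. By (1) and Lemma 5.4,
$$\frac{\delta n}{K}-2 \leq |g_{j_i}| \leq |i| \, |t|+D+C(1+2D+k_i-j_i).$$
For $n$ large and $|i| \leq \delta n/(2K|t|)$, we get $k_i-j_i \geq \delta n/(3KC)$. Summing over these values of $i$ gives $m \geq \varepsilon n^2$ for some $\varepsilon>0$ independent of $n$. Since $t^{-n}$ and $t^n$ are at distance at most $2n|t|$, the divergence is at least quadratic. $\square$

\section{Some examples}

\noindent
The main theorem can often be applied without drawing any diagram.

\head{Example 6.1:} Let $G$ be a finitely generated non-cyclic diagram group with no non-abelian free subgroup. Then $G$ is neither a non-trivial free product nor acylindrically hyperbolic, so its divergence is linear. By [BS85], this applies to every finitely generated non-cyclic diagram group which embeds into Thompson's group $F$. For $F$ itself, we recover the result of [GoS19].

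\head{Example 6.2:} Consider the diagram group
$$\Z \bullet \Z= \langle a,b,t \mid [a,t^nbt^{-n}]=1, \ n \geq 0 \rangle$$
from [GS97]. The component of its commutation graph containing $a$ also contains $b$ and $tbt^{-1}$, so it is stabilized by the three generators. By Theorem 4.1, the commutation graph is connected. This group is acylindrically hyperbolic [Gen20, Example 5.44], so its divergence is quadratic.

\head{Example 6.3:} The fundamental group of a cusped hyperbolic manifold of finite volume and dimension at least three contains $\Z^2$, so the theorem of [Gen15] says nothing about it. It is one-ended and hyperbolic relative to its cusp subgroups. By Corollary 4.3, it is not a diagram group.

\head{Example 6.4:} For every $k \geq 3$, Macura constructs a CAT(0) group whose divergence is polynomial of degree $k$ [Mac13]. No finitely generated diagram group is quasi-isometric to one of these groups.

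\head{Example 6.5:} Let $\Gamma$ be the complement of the path with six vertices. The right-angled Artin group $A(\Gamma)$ is a diagram group, because $\Gamma$ is the complement of an interval graph [Gen18]. It does not contain $\Z^4$, because the cliques of $\Gamma$ have at most three vertices. It contains the fundamental group of a closed hyperbolic surface [CSS08]. So the bound of Theorem 4.5 is attained for $n=2$.

\section*{References}
\addcontentsline{toc}{section}{References}

\begin{itemize}
\item[{[AAS07]}] J. Anderson, J. Aramayona and K. Shackleton, \textit{An obstruction to the strong relative hyperbolicity of a group}, J. Group Theory 10 (2007).
\item[{[AGS06]}] G. Arzhantseva, V. Guba and M. Sapir, \textit{Metrics on diagram groups and uniform embeddings in a Hilbert space}, Comment. Math. Helv. 81 (2006).
\item[{[BC12]}] J. Behrstock and R. Charney, \textit{Divergence and quasimorphisms of right-angled Artin groups}, Math. Ann. 352 (2012).
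\item[{[BD14]}] J. Behrstock and C. Dru\c{t}u, \textit{Divergence, thick groups, and short conjugators}, Illinois J. Math. 58 (2014).
\item[{[BS85]}] M. Brin and C. Squier, \textit{Groups of piecewise linear homeomorphisms of the real line}, Invent. Math. 79 (1985).
\item[{[Bur99]}] J. Burillo, \textit{Quasi-isometrically embedded subgroups of Thompson's group $F$}, J. Algebra 212 (1999).
\item[{[CSS08]}] J. Crisp, M. Sageev and M. Sapir, \textit{Surface subgroups of right-angled Artin groups}, Internat. J. Algebra Comput. 18 (2008).
\item[{[DMS10]}] C. Dru\c{t}u, S. Mozes and M. Sapir, \textit{Divergence in lattices in semisimple Lie groups and graphs of groups}, Trans. Amer. Math. Soc. 362 (2010); corrected version arXiv:0801.4141.
\item[{[DSZ26]}] C. Dru\c{t}u, D. Spriano and S. Zbinden, \textit{Weak rank rigidity for groups with a navigable path system}, arXiv:2605.29837 (2026).
\item[{[Far03]}] D. Farley, \textit{Finiteness and CAT(0) properties of diagram groups}, Topology 42 (2003).
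\item[{[Gen15]}] A. Genevois, \textit{Hyperbolic diagram groups are free}, arXiv:1505.02053 (2015).
\item[{[Gen18]}] A. Genevois, \textit{Hyperplanes of Squier's cube complexes}, Algebr. Geom. Topol. 18 (2018).
\item[{[Gen20]}] A. Genevois, \textit{Contracting isometries of CAT(0) cube complexes and acylindrical hyperbolicity of diagram groups}, Algebr. Geom. Topol. 20 (2020).
\item[{[GoS19]}] G. Golan and M. Sapir, \textit{Divergence functions of Thompson groups}, Geom. Dedicata 201 (2019).
\item[{[GS97]}] V. Guba and M. Sapir, \textit{Diagram groups}, Mem. Amer. Math. Soc. 130 (1997).
\item[{[GS06]}] V. Guba and M. Sapir, \textit{Diagram groups and directed 2-complexes: homotopy and homology}, J. Pure Appl. Algebra 205 (2006).
\item[{[Mac13]}] N. Macura, \textit{CAT(0) spaces with polynomial divergence of geodesics}, Geom. Dedicata 163 (2013).
\item[{[MO15]}] A. Minasyan and D. Osin, \textit{Acylindrical hyperbolicity of groups acting on trees}, Math. Ann. 362 (2015).
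\item[{[Osi06]}] D. Osin, \textit{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).
\item[{[Pau89]}] F. Paulin, \textit{The Gromov topology on $\mathbb{R}$-trees}, Topology Appl. 32 (1989).
\item[{[Se80]}] J.-P. Serre, \textit{Trees}, Springer (1980).
\item[{[She21]}] X. Sheng, \textit{Divergence properties of the generalised Thompson groups and the braided-Thompson groups}, arXiv:2106.15571 (2021).
\item[{[Sis16]}] A. Sisto, \textit{Quasi-convexity of hyperbolically embedded subgroups}, Math. Z. 283 (2016).
\item[{[Tra19]}] H. C. Tran, \textit{On strongly quasiconvex subgroups}, Geom. Topol. 23 (2019).
\end{itemize}

\end{document}
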